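\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\id}{{\rm id}}
\newcommand{\na}{\nabla}
\newcommand{\tna}{\tilde\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\begin{document}
\title[Metrizability of symmetric CR geometries]{An elementary proof of the metrizability of non--flat symmetric CR geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

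\begin{abstract}
We give an elementary proof of the theorem of Gregorovi\v c and Zalabov\'a on non--degenerate CR geometries of hypersurface type with a symmetry at each point. If such a geometry is not flat, then it is homogeneous and its symmetries preserve a contact form and a pseudo--Riemannian Webster metric. The proof rests on one scalar equation for the Chern--Moser tensor on the null cone of the Levi form. We also show that the covering in the original statement is not needed.
\end{abstract}

\maketitle

\section{Introduction}

The symmetric CR manifolds of Kaup and Zaitsev \cite{KZ} carry a Riemannian metric by definition, and their symmetries are isometries. Gregorovi\v c and Zalabov\'a \cite{GZ} dropped the metric for non--degenerate CR geometries of hypersurface type and asked only for a CR transformation reversing the CR distribution at each point. Their main result says that the metric comes back unless the geometry is flat. More precisely, a non--flat symmetric geometry is homogeneous \cite[Proposition 2]{GZ}, and under a condition on the stabilizer, which holds on a covering, all symmetries preserve a contact form and its Webster metric \cite[Theorem 2]{GZ}.

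The proof in \cite{GZ} is the only one we know. It continues the work in \cite{Z,GZ-conf,GZ-sigma} and belongs to the theory of parabolic geometries. It uses normal Weyl structures, the prolongation rigidity theorem of Kruglikov and The \cite{KT}, the reflexion spaces of Loos \cite{Loos}, and the description of homogeneous Cartan geometries by extensions.

In this paper, we replace these tools by the basic formulas for Webster--Tanaka connections. We view the Chern--Moser tensor as a quartic polynomial $w$ on the complex null cone of the Levi form. Where the tensor is non--zero, the symmetries force an equation
$$\na w=3F\,w$$
in the null directions, for a one--form $F$ on the CR distribution, see Lemma \ref{rec}. The Ricci identity shows that $F$ is locally the differential of a function, and this function is the logarithm of the factor that produces the invariant contact form, see Proposition \ref{closed}. So the contact form comes first. The symmetries are then affine maps, and their uniqueness and transitivity follow as for ordinary symmetric spaces. In indefinite signature, the same equation along null geodesics excludes zeros of the Chern--Moser tensor, see Proposition \ref{nozero}.

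We obtain the homogeneity in Theorem \ref{hom} and the main result in Theorem \ref{main}. The latter is stronger than \cite[Theorem 2]{GZ}, because the condition on the stabilizer turns out to hold always. Our arguments also supply two steps that need more justification than they receive in \cite{GZ}, see Remarks \ref{gap1} and \ref{gap2}. No result of \cite{GZ} or \cite{KT} enters the proofs.

Finally, let us say which ideas are borrowed. The observation that a symmetry kills a suitable derivative of the curvature, and that this determines a one--form, comes from the papers \cite{Z,GZ-conf,GZ}. Proposition \ref{closed} is modelled on Walker's proof that the recurrence form of a space of recurrent curvature is closed \cite{Wa}, and its last step is a standard one for the Rumin complex \cite{Ru}. The handling of transvections follows \cite[Chapters X and XI]{KN}. Normalizing a contact form by the norm of the Chern--Moser tensor in definite signature is classical. Boundaries of homogeneous conformal manifolds were studied in \cite{Fr}, and the behaviour of null geodesics under a change of the contact form was used in \cite{CCM}.

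\section{CR geometries and their curvature}

\subsection{CR geometries}

Throughout, $M$ is a connected orientable manifold of dimension $2n+1$ with $n>1$. A \emph{CR geometry} $(M,\HH,J)$ consists of a contact distribution $\HH\subset TM$ and a complex structure $J$ on $\HH$ whose eigenbundles $\HH^{1,0}$, $\HH^{0,1}\subset\HH\otimes\C$ are involutive. The real part of the Levi form is $h(X,Y)=\frac12[X,JY] \bmod \HH$. It takes values in $TM/\HH$ and has signature $(2p,2q)$ with $p\leq q$. We orient $TM/\HH$, making $h$ positive if $p=0$, and we consider positive contact forms only.

For a contact form $\theta$, we write $r$ for its Reeb field and $\langle\ ,\ \rangle$ for the complex bilinear extension of $\theta\circ h$. The \emph{Webster metric} is $\theta\circ h+\theta\otimes\theta$, where the first term is extended by zero on $r$. The letters $\xi,\zeta$ always denote vectors in $\HH^{1,0}$ and $\eta$ denotes a vector in $\HH^{0,1}$. Thus $\langle\xi,\zeta\rangle=d\theta(\xi,\zeta)=0$, and $d\theta(\xi,\eta)$ is a fixed non--zero multiple of $\langle\xi,\eta\rangle$.

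\subsection{Webster--Tanaka connections}

We need the following standard facts, which hold in every signature, see \cite{We}, \cite{Lee} and \cite[Sections 2 and 3]{GG}. Each contact form $\theta$ naturally determines a connection $\na$ on $TM$, which is unchanged if $\theta$ is multiplied by a constant. It preserves $\theta$, $r$, $\HH$, $J$ and $\langle\ ,\ \rangle$, and its torsion on $\HH$ is $T(a,b)=d\theta(a,b)\,r$. Its curvature satisfies
\begin{equation}\label{R20}
R(\xi,\zeta)\xi'=B(\zeta,\xi')\xi-B(\xi,\xi')\zeta
\end{equation}
for a symmetric form $B$ on $\HH^{1,0}$, which is a multiple of the pseudo--Hermitian torsion. The tensor
$$R(\xi,\eta,\xi',\eta'):=\langle R(\xi,\eta)\xi',\eta'\rangle$$
is symmetric in $\xi,\xi'$ and in $\eta,\eta'$. Its totally trace--free part is the \emph{Chern--Moser tensor} $W$, and the geometry is \emph{flat} if $W$ vanishes identically.

If $\hat\theta=e^u\theta$, then $\hat W=e^uW$, and the difference $\Gamma=\hat\na-\na$ satisfies
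\begin{equation}\label{change}
\Gamma_\xi\zeta=du(\xi)\zeta+du(\zeta)\xi,\qquad
\Gamma_\xi\eta=\Gamma_\eta\xi=0\quad\text{if }\langle\xi,\eta\rangle=0.
\end{equation}

\subsection{The null cone}

Let $\CC_x$ be the cone of non--zero null vectors in $\HH_x\otimes\C$. We write its elements $\xi+\eta$ as pairs $(\xi,\eta)$ with $\langle\xi,\eta\rangle=0$. Since $n>1$, this quadric is irreducible and $\CC_x$ is a connected complex manifold. In particular, a polynomial that vanishes on $\CC_x$ is divisible by $\langle\xi,\eta\rangle$. The cones form a bundle $\CC$ that is preserved by parallel transport. We put
$$w(\xi,\eta):=W(\xi,\eta,\xi,\eta),\qquad (\na_aw)(\xi,\eta):=(\na_aW)(\xi,\eta,\xi,\eta).$$
The polynomial $w$ is real on $\HH$, that is, $\overline{w(\xi,\eta)}=w(\bar\eta,\bar\xi)$.

\begin{lemma}\label{cone}
If $W(x)\neq0$, then $w|_{\CC_x}$ is non--zero on a dense set and has no zero of infinite order.
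\end{lemma}
\begin{proof}
The polynomial $w$ is non--zero by the symmetries of $W$, and it is harmonic because $W$ is trace--free. A non--zero harmonic polynomial is never divisible by the underlying quadratic form \cite[Chapter 5]{ABR}. So $w$ is a non--zero holomorphic function on the connected manifold $\CC_x$.
\end{proof}

\section{Symmetries and distinguished contact forms}

\subsection{Symmetries}

We use the notion introduced in \cite[Definition 1]{GZ}.

\begin{defn}
A diffeomorphism $S$ of $M$ preserving $\HH$ and $J$ is a \emph{symmetry at $x$} if it fixes $x$ and acts on $\HH_x$ by $-\id$. The geometry is \emph{symmetric} if every point admits a symmetry.
\end{defn}

Since $h(-X,-Y)=h(X,Y)$, a symmetry at $x$ acts trivially on $T_xM/\HH_x$. Hence it preserves the orientation of $TM/\HH$, and $S^*\theta=e^u\theta$ with $u(x)=0$ for every contact form $\theta$.

From now on, $(M,\HH,J)$ is symmetric and not flat. We denote by $U$ the non--empty open set on which $W\neq0$. All symmetries preserve $U$.

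\subsection{Recurrence of the Chern--Moser tensor}

\begin{lemma}\label{rec}
For each contact form $\theta$, there is a unique real section $F$ of $\HH^*$ over $U$ such that
\begin{equation}\label{eq-rec}
\na_\xi w=3F(\xi)\,w,\qquad \na_\eta w=3F(\eta)\,w\qquad\text{at every }(\xi,\eta)\in\CC|_U.
\end{equation}
It is smooth, and the section belonging to $\hat\theta=e^u\theta$ is $\hat F=F-du|_\HH$. If $S$ is a symmetry at $x\in U$ and $S^*\theta=e^u\theta$, then $F=\frac12du$ on $\HH_x$.
\end{lemma}
\begin{proof}
The two equations are conjugate, so we consider the first one. Let $\hat\theta=e^u\theta$. At $(\xi,\eta)\in\CC$, we have $\Gamma_\xi\xi=2du(\xi)\xi$ and $\Gamma_\xi\eta=0$ by \eqref{change}. Since $\hat w=e^uw$ is quadratic in $\xi$, we get
\begin{equation}\label{three}
\hat\na_\xi\hat w=e^u\big(\na_\xi w+du(\xi)w-4du(\xi)w\big)=e^u\big(\na_\xi w-3du(\xi)w\big).
\end{equation}
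Now let $\hat\theta=S^*\theta$ for a symmetry $S$ at $x$. Then $\hat\na\hat W=S^*(\na W)$. Evaluated on five vectors from $\HH_x\otimes\C$, this is $-\na W$. So \eqref{three} gives $2\na_\xi w=3du(\xi)w$ on $\CC_x$, and $F=\frac12du$ solves \eqref{eq-rec} at $x$.

By Lemma \ref{cone}, near each point of $U$ there are smooth sections $(\xi_i,\eta_i)$ of $\CC$ on which $w\neq0$ and such that $\xi_1,\dots,\xi_n$ is a frame of $\HH^{1,0}$. The formula $F(\xi_i)=(\na_{\xi_i}w/3w)(\xi_i,\eta_i)$ shows that $F$ is unique and smooth. The formula for $\hat F$ follows from \eqref{three}.
\end{proof}

\begin{prop}\label{closed}
Locally on $U$, there is a function $f$ with $F=df|_\HH$.
\end{prop}
\begin{proof}
Extend $F$ to a one--form by $F(r)=0$, and let $\Omega$ be the restriction of $dF$ to $\HH^{1,0}$. Since $\HH^{1,0}$ is involutive and $\hat F=F-du|_\HH$, the form $\Omega$ does not depend on $\theta$. Hence it is preserved by the symmetries, and we can repeat the argument of Lemma \ref{rec}. By \eqref{change},
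$$(\hat\na_\xi\Omega)(\xi,\zeta)=(\na_\xi\Omega)(\xi,\zeta)-3du(\xi)\,\Omega(\xi,\zeta).$$
If $\hat\theta=S^*\theta$ for a symmetry $S$ at $x$, then the left side equals $-(\na_\xi\Omega)(\xi,\zeta)$ at $x$, and $du=2F$ on $\HH_x$. Thus $(\na_\xi\Omega)(\xi,\zeta)=3F(\xi)\Omega(\xi,\zeta)$, and we may exchange $\xi$ and $\zeta$.

We have therefore found two instances of the system
$$\na_a\phi=3F(a)\phi,\qquad\na_b\phi=3F(b)\phi\qquad\text{at }(a,b).$$
In the first, $\phi=w$ and $(a,b)=(\xi,\eta)\in\CC$. In the second, $\phi=\Omega$ and $(a,b)=(\xi,\zeta)$. In both cases, the set of pairs $(a,b)$ is preserved by parallel transport, so we may differentiate the equations covariantly. At $(a,b)$, this gives
$$\na^2_{a,b}\phi=3(\na_aF)(b)\,\phi+9F(a)F(b)\,\phi$$
and the same formula with the two directions exchanged. In both cases $T(a,b)=0$, so the Ricci identity yields
\begin{equation}\label{ricci}
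(R(a,b)\cdot\phi)(a,b)=3\,dF(a,b)\,\phi(a,b).
\end{equation}

The left side of \eqref{ricci} vanishes in both cases. For $\phi=w$, put $\rho=R(\xi,\eta)$. The polynomials $w$ and $R(\xi,\eta,\xi,\eta)$ differ by a multiple of $\langle\xi,\eta\rangle$, and $\rho$ is skew for $\langle\ ,\ \rangle$. So on $\CC$ we may replace $W$ by $R$, and we find
\begin{align*}
-\tfrac12(\rho\cdot w)(\xi,\eta)&=R(\xi,\eta,\rho\xi,\eta)+R(\xi,\eta,\xi,\rho\eta)\\
&=\langle\rho^2\xi,\eta\rangle+\langle\rho\xi,\rho\eta\rangle=0.
\end{align*}
For $\phi=\Omega$, formula \eqref{R20} gives
$$(R(\xi,\zeta)\cdot\Omega)(\xi,\zeta)=\big(B(\xi,\zeta)-B(\zeta,\xi)\big)\Omega(\xi,\zeta)=0.$$

The second case of \eqref{ricci} now reads $\Omega(\xi,\zeta)^2=0$. The first case and Lemma \ref{cone} show that $dF(\xi,\eta)$ vanishes on $\CC$, so it is a multiple of $\langle\xi,\eta\rangle$. Since $dF$ is real, we conclude that $dF=\mu\,d\theta$ on $\HH$ for a smooth real function $\mu$. Thus $d(F-\mu\theta)=\theta\wedge\beta$ for some one--form $\beta$. Differentiating, we get $d\theta\wedge\beta=0$ on $\HH$, which forces $\beta|_\HH=0$ because $n>1$. Hence $F-\mu\theta$ is closed, and we take a local primitive $f$.
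\end{proof}

\subsection{Distinguished contact forms}

We call a contact form on an open subset of $U$ \emph{distinguished} if its section $F$ vanishes. Such forms exist near each point of $U$, namely the forms $e^f\theta$ with $f$ from Proposition \ref{closed}. Two of them differ by a locally constant factor, because $du|_\HH=0$ implies $du=0$. Therefore their Webster--Tanaka connections fit together to a connection $\tna$ on $U$. Every CR transformation preserving the orientation of $TM/\HH$ maps distinguished forms to distinguished forms, and so it preserves $\tna$.

Let us fix a connected component $N$ of $U$. A symmetry at a point of $N$ restricts to a symmetry of $N$.

\begin{lemma}\label{unique}
The CR geometry $N$ has exactly one symmetry $S_x$ at each $x\in N$. It is involutive and preserves the distinguished forms near $x$. The $1$--eigenspace of $T_xS_x$ is spanned by their Reeb vector.
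\end{lemma}
\begin{proof}
Near $x$, a symmetry multiplies a distinguished form by a constant. The constant is $1$, as we see at $x$. So the symmetry fixes the Reeb vector at $x$, and its tangent map at $x$ is a prescribed involution. An affine map of the connected manifold $(N,\tna)$ is determined by its tangent map at one point.
\end{proof}

\section{Homogeneity}

\subsection{Transitivity on a component}

A geodesic is \emph{horizontal} if it is tangent to $\HH$, and \emph{null} if its velocity is moreover null.

\begin{lemma}\label{chow}
Consider $(M,\na)$ for any contact form $\theta$, or consider $(N,\tna)$. Any two points are joined by a broken horizontal geodesic. If $p>0$, then its segments can be chosen null.
\end{lemma}
\begin{proof}
It suffices to reach all points near a given point $y$. Choose a basis $X_1,\dots,X_{2n}$ of $\HH_y$, consisting of null vectors if $p>0$. Extend $X_i$ to a section of $\HH$, null if $p>0$, along a small hypersurface transverse to $X_i$. The geodesics with these initial velocities foliate a neighbourhood of $y$, so they are the integral curves of a vector field. These $2n$ vector fields span $\HH$ near $y$, and hence their brackets span the rest of $TM$. By the theorem of Chow and Rashevskii \cite{Ch}, concatenations of their integral curves reach a neighbourhood of $y$.
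\end{proof}

Let $G$ be the group of CR transformations of $N$ that preserve the orientation of $TN/\HH$. The affine transformations of a connected manifold with a linear connection form a Lie group \cite[Theorem VI.1.5]{KN}, and $G$ is a closed subgroup of this group for $(N,\tna)$. The symmetry at the midpoint of a horizontal $\tna$--geodesic swaps its end points. Thus $G$ is transitive on $N$ by Lemma \ref{chow}.

Fix $x\in N$, put $s=S_x$, and let $\fm$ be the $(-1)$--eigenspace of $\Ad(s)$ in the Lie algebra $\fg$ of $G$. By Lemma \ref{unique}, $s$ commutes with the stabilizer $G_x$. Hence $G_x$ preserves $\fm$, and the $s$--equivariant surjection $\fg\to T_xN$ with kernel $\fg_x$ identifies $\fm$ with $\HH_x$.

\begin{lemma}\label{lift}
Each piecewise smooth horizontal curve $c$ in $N$ with $c(0)=x$ has the form $c(t)=k(t)x$, where $k$ is a curve in $G$ with $k(0)=e$ and $k^{-1}\dot k\in\fm$. The map $k(t)_*:\HH_x\to\HH_{c(t)}$ is the $\tna$--parallel transport along $c$.
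\end{lemma}
\begin{proof}
Any lift $k_0$ of $c$ with $k_0(0)=e$ satisfies $k_0^{-1}\dot k_0\in\fm\oplus\fg_x$. Put $k=k_0l$, where $l$ is the curve in $G_x$ from $e$ such that $-\dot l\,l^{-1}$ is the $\fg_x$--component of $k_0^{-1}\dot k_0$. Then $k^{-1}\dot k\in\fm$. For $Y\in\HH_x$, the invariance of $\tna$ gives
$$\tna_{\dot c}\,(k_*Y)=k_*\,\Lambda(k^{-1}\dot k,Y)$$
for a fixed $s$--equivariant bilinear map $\Lambda:\fm\times\HH_x\to\HH_x$. Since $s$ acts by $-\id$ on all three spaces, $\Lambda=0$.
\end{proof}

\subsection{Zeros of the Chern--Moser tensor}

\begin{prop}\label{nozero}
The component $N$ is all of $M$.
\end{prop}
\begin{proof}
Fix a contact form $\theta$ on $M$, with its connection $\na$ and its section $F$. Let $c:[0,1]\to M$ be a horizontal $\na$--geodesic, null if $p>0$, with $c([0,1))\subset N$. We show that $c(1)\in N$. Since $N$ is open, it then follows that no such geodesic leaves $N$, and Lemma \ref{chow} gives $N=M$.

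Suppose that $p=0$. The norm of the Chern--Moser tensor changes by $|\hat W|=e^{-u}|W|$, so the contact form $|W|\theta$ on $N$ does not depend on $\theta$. Its Webster metric is a $G$--invariant Riemannian metric, and is therefore complete. Since $|W|$ is bounded along $c$, the horizontal curve $c|_{[0,1)}$ has finite length in this metric. Thus $c(1)\in N$.

Suppose that $p>0$ and $\dot c\neq0$. Put $x=c(0)$ and $f(t)=\int_0^tF(\dot c)\,d\tau$ for $t<1$. We first show that $f$ is bounded above. The cone $\CC_x$ is the complexification of the real null cone in $\HH_x$. So by Lemma \ref{cone}, there is a smooth curve $X_\epsilon$ of real null vectors with $X_0=\dot c(0)$ such that $w(X_\epsilon)$ vanishes to a finite order $j\geq0$ at $\epsilon=0$. For small $\epsilon$, let $c_\epsilon:[0,1]\to M$ be the $\na$--geodesic with initial velocity $X_\epsilon$. As long as $c_\epsilon$ stays in $N$, the sum of the equations \eqref{eq-rec} gives $\frac{d}{dt}w(\dot c_\epsilon)=3F(\dot c_\epsilon)w(\dot c_\epsilon)$. For fixed $t<1$ and sufficiently small $\epsilon$, we therefore have
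$$w(\dot c_\epsilon(t))=\exp\Big(3\int_0^tF(\dot c_\epsilon)\,d\tau\Big)\,w(X_\epsilon).$$
Differentiating $j$ times at $\epsilon=0$, we obtain
$$\partial_\epsilon^j\big|_0\,w(\dot c_\epsilon(t))=e^{3f(t)}\,\partial_\epsilon^j\big|_0\,w(X_\epsilon).$$
The last factor is a non--zero constant. The left side is continuous on the closed interval $[0,1]$, because $W$ is smooth on all of $M$. Thus $e^f$ is bounded.

Now write $\dot c=\xi+\bar\xi$, and write $c(t)=k(t)x$ for $t<1$ as in Lemma \ref{lift}. The field $\xi$ is null and $\na$--parallel along $c$, so \eqref{change} gives $\tna_{\dot c}\,\xi=2F(\xi)\xi$. Hence the curve $v=k_*^{-1}\xi$ in $\HH^{1,0}_x$ satisfies $\dot v=2F(\xi)v$. Since $2\,{\rm Re}\,F(\xi)=F(\dot c)$, we get $\|v(t)\|=e^{f(t)}\|v(0)\|$ in any complex norm, and $v$ is bounded. But $v+\bar v$ corresponds to $k^{-1}\dot k$ under $\HH_x\cong\fm$. So $k$ has finite length in a left invariant Riemannian metric on $G$. Such a metric is complete, so $k(t)$ has a limit $k(1)\in G$, and $c(1)=k(1)x\in N$.
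\end{proof}

\begin{rem}\label{gap1}
In the proof of \cite[Proposition 2]{GZ}, the equality $U=M$ is inferred from the constancy of $W$ along an orbit. Invariance alone does not keep a tensor from vanishing on the boundary of an open orbit, as the vector field $t\partial_t$ and the dilations of the line show. Proposition \ref{nozero} provides this step.
\end{rem}

\subsection{The group generated by the symmetries}

Put $\fh=[\fm,\fm]$. Then $\fk=\fh\oplus\fm$ is the subalgebra of $\fg$ generated by $\fm$, and $\Ad(s)$ is the identity on $\fh$. Let $K^0\subset G$ be the connected Lie subgroup with Lie algebra $\fk$. It is normalized by $s$.

\begin{thm}\label{hom}
Let $(M,\HH,J)$ be a non--flat symmetric CR geometry. Then $W$ vanishes nowhere, and there is exactly one symmetry $S_y$ at each $y\in M$. It is involutive and depends smoothly on $y$. The group $K$ generated by the symmetries is a Lie group acting transitively on $M$, namely $K=K^0\cup K^0s$.
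\end{thm}
\begin{proof}
Proposition \ref{nozero} and Lemma \ref{unique} give the claims on $W$, uniqueness and involutivity. The curves $k$ of Lemma \ref{lift} lie in $K^0$, so $K^0$ is transitive by Lemma \ref{chow}. By uniqueness, $S_{kx}=ksk^{-1}$ for $k\in K^0$. This proves the smoothness and shows that all symmetries lie in $K^0s$. Conversely, $K^0$ is generated by the elements $\exp(2X)=S_{\exp(X)x}\,s$ with $X\in\fm$, and these lie in $K$.
\end{proof}

\section{Invariant metrics}

\subsection{The invariant contact form}

The distinguished forms are so far defined only locally and up to constants. We now show that they have no monodromy.

\begin{prop}\label{global}
There is a $K$--invariant contact form on $M$.
\end{prop}
\begin{proof}
Let $\theta$ be a distinguished form on a connected neighbourhood of $x$, and view the elements of $\fg$ as vector fields. Then $\mathcal L_A\theta=\lambda(A)\theta$ for a linear form $\lambda$ on $\fg$. This form vanishes on commutators, and it vanishes on $\fm$ because $s$ preserves $\theta$. So $\fk$ preserves $\theta$, and consequently
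$$\theta([A,A'])=d\theta(A,A')\qquad\text{for }A,A'\in\fk.$$
In particular, $\theta_x([X,Y])$ is a symplectic form on $\fm$. If $A\in\fh$, then $A(x)$ is a multiple of the Reeb vector by Lemma \ref{unique}, and so $\theta_x([A,[X,Y]])=0$ for $X,Y\in\fm$. By the Jacobi identity, $\ad(A)$ preserves the symplectic form. Thus $\Ad(\exp A)$ has determinant $1$ on $\fm$.

Let ${\rm pr}:\fk\to\fm$ be the projection along $\fh$, and consider the analytic function
$$\delta(k)=\det\big({\rm pr}\circ\Ad(k)|_\fm\big)$$
on $K^0$. It is unchanged by conjugation with $s$, and by multiplication with $\exp\fh$ from either side. For $k=\exp X\exp A$ with $X\in\fm$ and $A\in\fh$, we get
$$\delta(k)=\delta(\exp X)=\delta(\exp(-X))=\delta(k^{-1}).$$
These elements fill a neighbourhood of $e$, so $\delta(k)=\delta(k^{-1})$ on all of $K^0$.

Let $l\in K^0$ fix $x$. It multiplies $\theta_x$ by some $\chi>0$, and hence it multiplies the symplectic form on $\fm\cong\HH_x$ by $\chi$. Thus $\chi^n=\delta(l)=\delta(l^{-1})=\chi^{-n}$, and $\chi=1$. Therefore $\theta_x$ extends to a unique $K^0$--invariant contact form on $M$. This form is preserved by $s$, because $s$ normalizes $K^0$ and fixes $\theta_x$.
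\end{proof}

\begin{rem}\label{gap2}
The vanishing of the trace of $\ad(\fh)$ on $\fm$, which we obtained from Proposition \ref{closed}, is also the key point in the proof of \cite[Theorem 1]{GZ}. There it is deduced from the symmetry of the Killing form. That argument computes the trace on $\fk$, and the trace on $\fm$ need not vanish for a general symmetric pair. For example, take $\fk=\mathfrak{sl}(2,\R)\ltimes\R^2$ with the involution induced by $H={\rm diag}(1,-1)$. Then $\fm$ is spanned by the two off--diagonal matrix units and the second basis vector of $\R^2$. The element $H\in[\fm,\fm]$ has trace $2-2-1=-1$ on $\fm$. So some input from the CR geometry is necessary.
\end{rem}

\subsection{The Webster metric}

Weyl connections appear only because the theorem of \cite{GZ} is phrased in terms of them. We recall from \cite[Sections 5.1 and 5.2.13]{CS} that CR transformations permute the Weyl connections, and that each Weyl connection preserves $\HH$, $J$, $h$ and a line bundle $\ell$ complementary to $\HH$. Each contact form is parallel for exactly one Weyl connection, and the connections arising in this way are called \emph{exact}.

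\begin{thm}\label{main}
Let $(M,\HH,J)$ be a non--flat symmetric CR geometry, and let $K$ be the group generated by its symmetries. Then $M$ carries a $K$--invariant contact form $\theta$, unique up to a constant factor. Its exact Weyl connection $D$, its Reeb field $r$, and the pseudo--Riemannian metrics $\bar g=\theta\circ h$ on $\HH$ and $g=\bar g+\theta\otimes\theta$ on $TM$ are $K$--invariant. Moreover:
\begin{enumerate}
\item $Dr=0$, $D\bar g=0$ and $Dg=0$;
\item $g$ restricts to $\bar g$ on $\HH$, and $r$ is a unit vector field orthogonal to $\HH$;
\item $\bar g$ is the real part of the Levi form in the trivialization of $TM/\HH$ by $r$;
\item for each $y\in M$, the symmetry $S_y$ is linear in the geodesic coordinates of $D$ at $y$, where it acts by $-\id$ on $\HH_y$ and fixes $r(y)$.
\end{enumerate}
\end{thm}
\begin{proof}
The form $\theta$ exists by Proposition \ref{global}, and it is unique up to a constant by transitivity. The objects $D$, $r$, $\bar g$ and $g$ are determined by $\theta$, so they are invariant. In particular, $S_y$ is an affine map for $D$ that fixes $y$ and $r(y)$, which gives (4). The complement $\ell$ preserved by $D$ is invariant under $S_y$, so $\ell_y$ is spanned by $r(y)$. Now $D\theta=0$ implies $Dr=0$, and together with $Dh=0$ this gives (1). Claims (2) and (3) hold by the definition of $\bar g$ and $g$.
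\end{proof}

Let us compare this with \cite[Theorem 2]{GZ}. That statement assumes that the stabilizer $L\subset K$ of $x$ and its identity component induce the same group on $\fh/\fl\cong T_xM/\HH_x$. Both groups are trivial by Proposition \ref{global}, so the assumption is always satisfied. The distinguished connection of \cite{GZ} is the $K$--invariant Weyl connection whose defining map $\fk\to\mathfrak{csu}(p,q)$ has values in $\mathfrak u(p,q)$. This condition says precisely that the invariant form $\theta$ is parallel, so that connection is our $D$.

In definite signature, $g$ is a Riemannian metric compatible with $J$ and preserved by all symmetries. We thus obtain \cite[Theorem 3]{GZ} without passing to a covering.

\begin{cor}
A non--flat symmetric CR geometry with $p=0$, equipped with the metric $g$, is a symmetric CR manifold in the sense of \cite{KZ}.
\end{cor}

\end{document}
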